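\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hS}{\widehat{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Conditioned walks on the plane:\\
exact speed of escape and number of encounters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the smallest distance to the origin, from time $n$ on, of the
planar simple random walk conditioned to avoid the origin. For non-decreasing
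$\psi$, we prove that $M_n^2\ge n\psi(n)$ infinitely often if and only if
$\sum e^{-\psi(n)}/(n\ln n)$ diverges. In particular
$\limsup M_n/\sqrt{n\ln\ln\ln n}=1$, which determines the constants left open
by Collin and Comets and by Collin and Popov. We also prove that the law of the
relative positions of several independent conditioned walks is absolutely
continuous, on the infinite time horizon, with respect to the corresponding law
for simple random walks. This gives a law of the iterated logarithm and a limit
law for the number of encounters.

\medskip\noindent
\textbf{Keywords:} conditioned random walk; future minimum; integral test;
collisions; absolute continuity.

\noindent
\textbf{MSC:} 60J10; 60G50; 60F15; 60G30.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Simple random walk (SRW) on $\ZZ^2$ is recurrent, but it can be conditioned to
avoid the origin by means of a Doob transform. The resulting walk $\hS$ was used
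by Comets, Popov and Vachkovskaia~\cite{CPV} to construct two-dimensional random
interlacements. It is transient, although only barely so:
\begin{itemize}
\item it visits any given infinite set infinitely often~\cite{GPV};
\item two independent copies started at sites of the same parity meet infinitely
often~\cite{PRU};
\item for every $\delta>0$, it is within distance $n^\delta$ of the origin at
infinitely many times $n$~\cite{PRU}.
\end{itemize}

The last two facts are part of the two main theorems of Popov, Rolla and
Ungaretti~\cite{PRU}, and we sharpen both theorems here.
Theorem~\ref{teo:speed} is an exact criterion for the upper envelope of the
future minimum distance to the origin. Theorem~\ref{teo:ac} shows that every
almost sure property of the differences of independent SRWs also holds for
conditioned walks.

We first fix the notation. Write $S$ for SRW on $\ZZ^2$ and $a$ for its
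potential kernel. The function $a$ vanishes at the origin, is positive and
harmonic elsewhere, and satisfies
\begin{equation}
\label{eq:a}
a(x)=\tfrac{2}{\pi}\ln|x|+\kappa+O(|x|^{-2})
\end{equation}
for a constant $\kappa$; see~\cite[Section~4.4]{LL}. The walk $\hS$ is the
Markov chain on $\ZZ^2\setminus\{0\}$ that jumps from $x$ to a neighbor $z$ with
probability $a(z)/(4a(x))$. For either walk, the subscript in $\PP_x$ and
$\EE_x$ is the starting point. We write $\ln_q$ for the $q$-times iterated
logarithm, and
\[
M_n:=\min_{m\ge n}|\hS_m|.
\]

Theorem~1.2 of~\cite{PRU} says that for $0<\delta<\frac12$, almost surely,
$M_n\le n^\delta$ i.o., $M_n\ge\sqrt n/\ln^\delta n$ i.o., and
\begin{equation}
\label{eq:PRU}
e^{\ln^{1-\delta}n}\le M_n\le\sqrt{(e+\delta)\,n\ln_2 n}\quad\text{eventually}.
\end{equation}
Collin and Comets~\cite{CC} obtained finer results for Brownian motion
conditioned to avoid a disk, using a renewal structure. Collin and
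Popov~\cite{CP} carried them over to $\hS$ by a coupling, and their results are
the best that we know of. They show that, for $g>0$ non-increasing with
$(\ln t)g(\ln_2t)$ non-decreasing, $M_n\le n^{g(\ln_2n)}$ i.o.\ if and only if
$\int^\infty g=\infty$. This settles the lower envelope. For the upper envelope
they show that
\[
K:=\limsup_{n\to\infty}\frac{M_n}{\sqrt{n\ln_3n}}
\]
is an almost sure constant in $(0,\infty)$. The value of $K$, and that of its
Brownian counterpart $K^*$, are stated as unknown in~\cite{CP} and~\cite{CC}.

Our first result gives the value of $K$ and, beyond that, the full integral
test. For a real function $\psi$ defined for large arguments, consider the
series
\[
\Sigma(\psi):=\sum_{n}\frac{e^{-\psi(n)}}{n\ln n},
\]
summed from any large $n$ on.

\begin{theorem}
\label{teo:speed}
For every $x\neq0$ and every non-decreasing $\psi$,
\[
\PP_x\bigl[M_n^2\ge n\psi(n)\ \text{i.o.}\bigr]=
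\begin{cases}
0&\text{if }\Sigma(\psi)<\infty,\\
1&\text{if }\Sigma(\psi)=\infty.
\end{cases}
\]
In particular, almost surely,
\[
\limsup_{n\to\infty}\frac{M_n}{\sqrt{n\ln\ln\ln n}}=1.
\]
\end{theorem}

For example, for each $q\ge4$ the inequality
\[
M_n^2\ge n\bigl(\ln_3n+\dots+\ln_{q-1}n+(1+\varepsilon)\ln_qn\bigr)
\]
holds infinitely often if $\varepsilon=0$ and finitely often if $\varepsilon>0$.
For SRW in dimension $d\ge3$, the search for such a test goes back to Erd\H{o}s
and Taylor~\cite{ET}, and it was completed by Khoshnevisan, Lewis and
Shi~\cite{KLS}; see also~\cite{KLL}. In that setting the envelope has order
$\sqrt{n\ln_2n}$.

Through the coupling of~\cite{CP}, Theorem~\ref{teo:speed} also answers the
Brownian question.

\begin{corollary}
\label{coro:BM}
Let $M(t)$ be the future minimum of the modulus of standard planar Brownian
motion conditioned to stay outside the unit disk. For non-decreasing $\psi$, the
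set $\{t;\ M(t)^2\ge2t\psi(t)\}$ is a.s.\ bounded if $\Sigma(\psi)<\infty$ and
a.s.\ unbounded otherwise. In particular,
$K^*:=\limsup_{t\to\infty}M(t)/\sqrt{t\ln_3t}=\sqrt2$.
\end{corollary}

Our second result is about $k\ge2$ independent conditioned walks
$\hS^1,\dots,\hS^k$. We compare them with independent SRWs $S^1,\dots,S^k$
started at the same points $x_1,\dots,x_k\neq0$. Let $Q$ and $\widehat Q$ be the
laws of the entire sequences $(D_n)_{n\ge0}$ and $(\widehat D_n)_{n\ge0}$, where
\[
D_n:=(S^i_n-S^1_n)_{2\le i\le k}
\quad\text{and}\quad
\widehat D_n:=(\hS^i_n-\hS^1_n)_{2\le i\le k}.
\]
The laws of $S$ and $\hS$ are mutually singular, since one walk is recurrent and
the other is transient. The singularity disappears when we take differences.

\begin{theorem}
\label{teo:ac}
The law $\widehat Q$ is absolutely continuous with respect to $Q$. With
$\rho:=\min_i|x_i|$, the density $Z$ satisfies, for every integer $p\ge2$,
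\begin{equation}
\label{eq:Lp}
\int Z^p\,dQ\le1+\frac{C(k,p)}{\ln(1+\rho)}.
\end{equation}
In particular, the total variation distance between $\widehat Q$ and $Q$ is at
most $C(k)/\sqrt{\ln(1+\rho)}$.
\end{theorem}

Theorem~1.3 of~\cite{PRU} states that the number of encounters
\[
N^{ij}_n:=\#\{1\le m\le n;\ \hS^i_m=\hS^j_m\}
\]
tends to infinity when $x_i$ and $x_j$ have the same parity.
Theorem~\ref{teo:ac}, together with the results for SRW of Erd\H{o}s and
Taylor~\cite{ET} and of Lygkonis and Zygouras~\cite{LZ}, gives its rate of
growth.

\begin{corollary}
\label{coro:encounters}
Suppose that $x_1,\dots,x_k$ have the same parity. Then, almost surely,
\[
\limsup_{n\to\infty}\frac{N^{ij}_n}{\ln n\,\ln_3n}=\frac1\pi
\quad\text{for all }i<j.
\]
Moreover, $(\pi N^{ij}_n/\ln n)_{i<j}$ converges in law to a family of
independent exponential variables of mean one.
\end{corollary}

\begin{remark}
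SRW conditioned to avoid a finite set $A\ni0$ is the walk $\hS$ conditioned on
an event of positive probability~\cite[Lemma~2]{CP}. Hence
Theorem~\ref{teo:speed}, and the absolute continuity in Theorem~\ref{teo:ac},
hold for that walk too.
\end{remark}

On the way to Theorem~\ref{teo:speed} we find the upper tail of $M_n$ near the
diffusive scale. Let
\[
I(y):=\int_y^\infty\frac{e^{-w}}{w}\,dw,
\]
and note that $I(y)\asymp e^{-y}/y$ for $y\ge1$.

\begin{proposition}
\label{prop:tail}
Fix $x\neq0$. As $n\to\infty$, uniformly in $1/\ln n\le y\le\frac12\ln_2n$,
\[
\PP_x\bigl[M_n>\sqrt{ny}\,\bigr]=(1+o(1))\,\frac{I(y)}{\ln n}.
\]
\end{proposition}

The case $y=\ln^{-2\delta}n$, where $I(y)\sim2\delta\ln_2n$, is computed
in~\cite[Section~5]{PRU}.

Like~\cite{PRU}, we obtain large values of $M_n$ from the Kochen--Stone theorem;
the renewal structure of~\cite{CC} is not used. To reach the exact threshold we
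work with times whose consecutive ratios tend to one, as in Erd\H{o}s's proof of
Kolmogorov's test~\cite{E}. The corresponding events are correlated at both
short and long range. We control them by writing their probabilities as SRW
expectations of Lipschitz functions, for which the conditioning can be factored
out at a small cost.

For Theorem~\ref{teo:ac} we bound the moments of the density martingale by means
of replicas, a method familiar from directed polymers~\cite{B}. This leads to
the probability that several correlated planar walks all avoid the origin.
Non-collision probabilities of a similar kind are estimated in~\cite{CMP,LTZ}.
Our argument rests on the fact that the product of the potential kernels of the
walks is close to being a martingale.

Section~\ref{sec:aux} contains the estimates on SRW that we need. In
Section~\ref{sec:law} we prove Proposition~\ref{prop:tail} and its two-time
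counterpart. Theorem~\ref{teo:speed} and Corollary~\ref{coro:BM} are proved in
Section~\ref{sec:speed}, and Theorem~\ref{teo:ac} and
Corollary~\ref{coro:encounters} in Section~\ref{sec:encounters}.

\medskip\noindent
\textbf{Notational remarks.} The letters $c,C$ stand for positive constants
whose values may vary, and $f\asymp g$ means $cg\le f\le Cg$. In
Sections~\ref{sec:aux}--\ref{sec:speed} these constants are \emph{universal},
whereas the meaning of ``large'' and the $o(1)$ terms may depend on $x$ and
$\psi$. In Section~\ref{sec:encounters} constants may depend on $k$ and $p$, and
on nothing else. We write $\EE[X;A]$ for $\EE[X\ind_A]$.

\section{Auxiliary results}
\label{sec:aux}

Let $B(r):=\{z\in\ZZ^2;\ |z|\le r\}$ and
\[
\tau:=\inf\{n\ge0;\ S_n=0\},\qquad
\sigma_r:=\inf\{n\ge0;\ S_n\in B(r)\}.
\]
Multiplying transition probabilities along a path gives, for $x\ne0$ and any
function $F$,
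\begin{equation}
\label{eq:doob}
\EE_x\bigl[F(\hS_0,\dots,\hS_n)\bigr]
=\frac1{a(x)}\,\EE_x\bigl[F(S_0,\dots,S_n)\,a(S_n);\ \tau>n\bigr].
\end{equation}
The local CLT gives $\PP_z[S_n=w]\le C/(n+1)$. Summing over $w$, we get for all
$z$, $n\ge0$ and $b\ge1$
\begin{equation}
\label{eq:local}
\PP_z\bigl[|S_n|\le b\bigr]\le\frac{Cb^2}{n+1}
\quad\text{and}\quad
\EE_z\Bigl[\frac1{1+|S_n|}\Bigr]\le\frac{C}{\sqrt{n+1}}.
\end{equation}

For $r\ge2$, define $h_r$ on $\ZZ^2$ and $g_r$ on $\RR^2$ by $h_r(0):=0$ and
\[
h_r(z):=a(z)\,\PP_z[M_0>r],\qquad
g_r(z):=\tfrac2\pi\ln\bigl(1\vee\tfrac{|z|}{r}\bigr).
\]
Both are non-negative and non-increasing in $r$, and $g_r$ is
$\frac1r$-Lipschitz. The first lemma is a form of the known formula for escape
probabilities; compare~\cite[Lemma~3.4]{CPV} and~\cite[Section~1.1]{CP}.

\begin{lemma}
\label{lema:h}
The function $h_r$ vanishes on $B(r)$, is harmonic outside $B(r)$, and is
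subharmonic on $\ZZ^2$. Moreover, $|h_r-g_r|\le C/r$ on $\ZZ^2$, and $h_r$ is
$\frac Cr$-Lipschitz.
\end{lemma}

\begin{proof}
It is clear that $h_r=0$ on $B(r)$. If $S$ starts at $z\notin B(r)$, then
$\sigma_r<\tau<\infty$ and $r-1<|S_{\sigma_r}|\le r$. Apply~\eqref{eq:doob} to
the event of entering $B(r)$ for the first time at time $n$, and sum over $n$.
This gives
\[
h_r(z)=a(z)-\EE_z[a(S_{\sigma_r})],
\]
an identity that holds trivially on $B(r)$ as well. Harmonicity outside $B(r)$
follows, and so does $|h_r-g_r|\le C/r$, by~\eqref{eq:a}. At points of $B(r)$
the function is subharmonic because it vanishes there and is non-negative. The
Lipschitz bound follows from that for $g_r$, since distinct sites are at
distance at least one.
\end{proof}

In particular, for all $z$ and $m$,
\begin{equation}
\label{eq:mart}
\EE_z[h_r(S_m);\ \sigma_r>m]=h_r(z).
\end{equation}

Let $W$ be a planar Brownian motion started at the origin whose coordinates have
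variance $t/2$ at time $t$. Then $|W_t|^2/t$ is exponential with mean one.

\begin{lemma}
\label{lema:gauss}
If $f:\RR^2\to\RR$ is $L$-Lipschitz, then
$|\EE_zf(S_n)-\EE f(z+W_n)|\le CL$ for all $z$ and $n$. Consequently, if
$r=\sqrt{ny}\ge2$, then
\begin{equation}
\label{eq:Eh}
\bigl|\EE_0h_r(S_n)-\tfrac1\pi I(y)\bigr|\le C/r.
\end{equation}
\end{lemma}

\begin{proof}
The sum and the difference of the coordinates of $S$ are independent SRWs on
$\ZZ$. By the mean central limit theorem~\cite{G}, the distribution functions of
such a walk after $n$ steps and of $\mathcal N(0,n)$ are at $L^1$ distance at
most one. Two independent quantile couplings therefore give
$\EE|S_n-z-W_n|\le C$, which proves the first claim. The second follows from
Lemma~\ref{lema:h} and
\[
\EE g_r(W_n)=\frac1\pi\int_y^\infty\ln(w/y)\,e^{-w}\,dw=\frac{I(y)}{\pi}.
\qedhere
\]
\end{proof}

The next lemma factors out the condition $\tau>n$.

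\begin{lemma}
\label{lema:factor}
Fix $x\ne0$. There are $n_0$ and $\varepsilon_n\to0$, depending only on $x$,
such that for $n\ge n_0$ and every $L$-Lipschitz $f:\ZZ^2\to[0,\infty)$,
\begin{equation}
\label{eq:factor_up}
\frac{\EE_x[f(S_n);\ \tau>n]}{a(x)}
\le\frac{\pi+\varepsilon_n}{\ln n}\,\EE_0f(S_n)+\frac{CL\sqrt n}{\ln^2n}.
\end{equation}
If $f$ is also subharmonic, then
\begin{equation}
\label{eq:factor_low}
\frac{\EE_x[f(S_n);\ \tau>n]}{a(x)}
\ge\frac{\pi-\varepsilon_n}{\ln n}\,\EE_0f(S_n)-\frac{CL\sqrt n}{\ln^2n}.
\end{equation}
\end{lemma}

\begin{proof}
We start by recalling why
\begin{equation}
\label{eq:survival}
\PP_x[\tau>n]=(\pi+o(1))\,\frac{a(x)}{\ln n}.
\end{equation}
By~\eqref{eq:local} and Chebyshev's inequality,
$\sqrt n/\ln n\le|S_n|\le\sqrt n\ln n$ outside an event of probability
$O(\ln^{-2}n)$. In this range $a(S_n)=(\frac1\pi+o(1))\ln n$, and in any case
$a(S_n)\le C\ln n$ for large $n$. Now~\eqref{eq:survival} follows from
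$a(x)=\EE_x[a(S_n);\tau>n]$.

Let $m:=\lfloor n/\ln^4n\rfloor$. We have $f(S_n)\le f(S_n-S_m)+L|S_m|$, and
$S_n-S_m$ is independent of $\{\tau>m\}$. Also
$\EE_x|S_m|\le|x|+\sqrt m$ and $\EE_0f(S_{n-m})\le\EE_0f(S_n)+L\sqrt m$. Hence
\[
\EE_x[f(S_n);\ \tau>n]\le\PP_x[\tau>m]\,\EE_0f(S_n)+L(|x|+2\sqrt m).
\]
Since $\ln m\sim\ln n$ and $a(x)\ge c$, this proves~\eqref{eq:factor_up}.

If $f$ is subharmonic, then $j\mapsto\EE_0f(S_j)$ is non-decreasing. The Markov
property at $\tau$ then gives
$\EE_x[f(S_n);\tau\le n]\le\PP_x[\tau\le n]\,\EE_0f(S_n)$. Subtracting this from
$\EE_xf(S_n)\ge\EE_0f(S_n)-L|x|$, we obtain
\[
\EE_x[f(S_n);\ \tau>n]\ge\PP_x[\tau>n]\,\EE_0f(S_n)-L|x|,
\]
and~\eqref{eq:factor_low} follows.
\end{proof}

\section{On the law of the future minimum}
\label{sec:law}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Put $r=\sqrt{ny}$. By the Markov property at time $n$ and~\eqref{eq:doob},
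\begin{equation}
\label{eq:one_time}
\PP_x[M_n>r]=\frac1{a(x)}\,\EE_x[h_r(S_n);\ \tau>n].
\end{equation}
By Lemma~\ref{lema:h}, both parts of Lemma~\ref{lema:factor} apply to $h_r$ with
$L=C/r$. Using~\eqref{eq:Eh}, we get
\[
\PP_x[M_n>r]=(1+o(1))\,\frac{I(y)}{\ln n}+O\Bigl(\frac1{\sqrt y\,\ln^2n}\Bigr).
\]
It remains to check that $\sqrt y\,I(y)\ln n\to\infty$ uniformly. This quantity
is at least $c\sqrt{\ln n}$ for $1/\ln n\le y\le1$, and at least
$c\sqrt{\ln n/\ln_2n}$ for $1\le y\le\frac12\ln_2n$.
\end{proof}

For the joint law at two times we need a Gaussian computation.

\begin{lemma}
\label{lema:gauss_two}
Let $0<s<t$, $\delta:=1-s/t$, $y\ge1$, $r:=\sqrt{sy}\ge2$ and $R\ge\sqrt{ty}$.
The function
\[
f(z):=\min\bigl\{g_r(z),\ \EE g_R(z+W_{t-s})\bigr\}
\]
is $s^{-1/2}$-Lipschitz and satisfies
$\EE f(W_s)\le Cy^{-1}e^{-y}\,e^{-y\delta/20}$.
\end{lemma}

\begin{proof}
Both functions in the minimum are $s^{-1/2}$-Lipschitz. For the expectation we
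may assume $R=\sqrt{ty}$, by monotonicity. Put $\theta:=y\delta/2$ and
$r':=\sqrt{s(y+\theta)}$. Using $f\le g_r$,
\[
\EE\bigl[f(W_s);\ |W_s|>r'\bigr]
\le\frac1\pi\int_\theta^\infty\ln\Bigl(1+\frac wy\Bigr)e^{-y-w}\,dw
\le\frac{e^{-y}}{y}\,(1+\theta)e^{-\theta}.
\]
Next, $(r'/R)^2=(1-\delta)(1+\delta/2)\le1-\delta/2$, so that
$R-r'\ge R\delta/4$. For $|z|\le r'$ we therefore have
$g_R(z+w)\le(|w|-R\delta/4)^+/R$. Since $t-s=t\delta$, this yields
\[
f(z)\le\frac1R\int_{R\delta/4}^\infty e^{-u^2/(t\delta)}\,du
\le\frac{\sqrt{t\delta}}{R}\,e^{-y\delta/16}
=\frac{\sqrt{y\delta}}{y}\,e^{-y\delta/16}.
\]
Finally, $f(z)=0$ for $|z|\le r$, and $\PP[|W_s|>r]=e^{-y}$. Altogether,
\[
\EE f(W_s)\le\frac{e^{-y}}{y}
\Bigl((1+\theta)e^{-\theta}+\sqrt{y\delta}\,e^{-y\delta/16}\Bigr)
\le C\,\frac{e^{-y}}{y}\,e^{-y\delta/20}.\qedhere
\]
\end{proof}

The first bound in the next lemma is meant for times that are close to each
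other, and the second for times that are far apart.

\begin{lemma}
\label{lema:two_times}
Fix $x\ne0$. There is $s_0=s_0(x)$ such that the following holds for all
integers $t>s\ge s_0$ and all reals $y'\ge y\ge1$. Put $r:=\sqrt{sy}$,
$R:=\sqrt{ty'}$ and $\lambda:=t/s$. Then
\begin{equation}
\label{eq:near}
\PP_x[M_s>r,\ M_t>R]
\le\frac{Ce^{-y}}{y\ln s}\,e^{-y(1-1/\lambda)/20}+\frac{C}{\ln^2s}.
\end{equation}
If moreover $\lambda\ge4\vee y^8$, then
\begin{equation}
\label{eq:far}
\PP_x[M_s>r,\ M_t>R]
\le C\,\PP_x[M_s>r]\,\frac{e^{-y'}}{y'\ln\lambda}+\frac{C\lambda^{-1/4}}{\ln s}.
\end{equation}
\end{lemma}

\begin{proof}
Since $R\ge r$, the event says that the walk avoids $B(r)$ during $[s,t]$ and
avoids $B(R)$ from time $t$ on. By~\eqref{eq:doob} and the Markov property,
\begin{equation}
\label{eq:two_times}
\PP_x[M_s>r,\ M_t>R]=\frac{\EE_x[v(S_s);\ \tau>s]}{a(x)},
\qquad
v(z):=\EE_z[h_R(S_{t-s});\ \sigma_r>t-s].
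\end{equation}

\medskip\noindent
\textbf{Close times.} From $h_R\le h_r$ and~\eqref{eq:mart} we get $v\le h_r$.
We also have $v(z)\le\EE_zh_R(S_{t-s})$. By Lemmas~\ref{lema:h}
and~\ref{lema:gauss}, these two bounds give $v\le f+C/\sqrt s$, with $f$ as in
Lemma~\ref{lema:gauss_two}. By~\eqref{eq:factor_up} and Lemma~\ref{lema:gauss},
the probability in~\eqref{eq:two_times} is thus at most
\[
\frac{C}{\ln s}\Bigl(\EE f(W_s)+\frac C{\sqrt s}\Bigr)+\frac C{\ln^2s},
\]
and Lemma~\ref{lema:gauss_two} gives~\eqref{eq:near}.

\medskip\noindent
\textbf{Distant times.} Let $m:=\lfloor s\lambda^{1/2}\rfloor$, which is at most
$t-s$ because $\lambda\ge4$. Put $u:=\EE_0h_R(S_t)$. By~\eqref{eq:Eh},
\begin{equation}
\label{eq:u}
u\le e^{-y'}/y'+Ct^{-1/2}\le C.
\end{equation}
As $h_R$ is subharmonic and $\frac CR$-Lipschitz, we have
$\EE_wh_R(S_j)\le u+C|w|/R$ for all $w$ and all $j\le t$. Replace
$\{\sigma_r>t-s\}$ by $\{\sigma_r>m\}$ in the definition of $v$ and use the
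Markov property at time $m$. Since $R\ge\sqrt{s\lambda}$, we get
\[
v(z)\le u\,\PP_z[\sigma_r>m]+C\,\frac{|z|+\sqrt m}{R}
\le u\,\PP_z[\sigma_r>m]+C\lambda^{-1/4}\Bigl(1+\frac{|z|}{\sqrt s}\Bigr).
\]
Let $b:=\sqrt s\,\lambda^{1/8}$. The assumption $\lambda\ge y^8$ gives
$b/r\ge\lambda^{1/16}$. So, if $s_0$ is large, Lemma~\ref{lema:h} shows that
$h_r\ge c\ln\lambda$ outside $B(b)$. By~\eqref{eq:mart} and~\eqref{eq:local},
\[
\PP_z[\sigma_r>m]
\le\frac{h_r(z)}{c\ln\lambda}+\PP_z\bigl[|S_m|\le b\bigr]
\le\frac{Ch_r(z)}{\ln\lambda}+C\lambda^{-1/4}.
\]
Consequently,
\[
v(z)\le\frac{Cu}{\ln\lambda}\,h_r(z)
+C\lambda^{-1/4}\Bigl(1+\frac{|z|}{\sqrt s}\Bigr).
\]
Insert this in~\eqref{eq:two_times}. By~\eqref{eq:one_time} the first term
contributes $Cu\,\PP_x[M_s>r]/\ln\lambda$, and by~\eqref{eq:factor_up} the
second contributes at most $C\lambda^{-1/4}/\ln s$. We conclude
with~\eqref{eq:u}, noting that $t^{-1/2}\le\lambda^{-1/4}/\ln s$.
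\end{proof}

\section{Speed of transience}
\label{sec:speed}

We now prove Theorem~\ref{teo:speed}. The value of the $\limsup$ follows from
the test applied to $\psi=(1\pm\varepsilon)\ln_3$, so only the test needs a
proof. For large $k$, set
\[
\ell_k:=\ln_2k,\qquad n_k:=\lfloor e^{k/\ell_k}\rfloor,\qquad y_k:=\psi(n_k).
\]
The derivative of $u/\ln_2u$ is asymptotic to $1/\ln_2u$, and hence
\begin{equation}
\label{eq:grid}
\ln\frac{n_{k+1}}{n_k}\sim\frac1{\ell_k},\qquad
\ln n_k\sim\frac k{\ell_k},\qquad
\ln_3n_k=\ell_k+o(1).
\end{equation}
It follows that $\sum_{n_k\le n<n_{k+1}}(n\ln n)^{-1}\sim1/k$. For
non-decreasing $\psi$ we deduce that
\begin{equation}
\label{eq:series}
\Sigma(\psi)<\infty\quad\text{if and only if}\quad
\sum_k\frac{e^{-y_k}}{k}<\infty.
\end{equation}
We will also use that, for non-decreasing $\psi$,
\begin{equation}
\label{eq:above}
\Sigma(\psi)<\infty\quad\text{implies}\quad\psi(n)-\ln_3n\to\infty.
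\end{equation}
Indeed, the terms of $\Sigma(\psi)$ with index between $e^{\sqrt{\ln n}}$ and
$n$ add up to at least $(\frac12+o(1))e^{-\psi(n)}\ln_2n$, and this must tend to
zero.

\medskip\noindent
\textbf{Eventually $M_n^2<n\psi(n)$ if the series converges.} Since
$\Sigma(2\ln_3)<\infty$, we may replace $\psi$ by $\min\{\psi,2\ln_3\}$.
By~\eqref{eq:above} we then have $\ln_3n\le\psi(n)\le2\ln_3n$ for large $n$, and
so $y_k(1-n_k/n_{k+1})\le2+o(1)$ by~\eqref{eq:grid}. Suppose that
$M_n^2\ge n\psi(n)$ for some $n\in[n_k,n_{k+1})$, with $k$ large. As $M$ and
$\psi$ are non-decreasing,
\[
M_{n_{k+1}}^2\ge n_ky_k>n_{k+1}(y_k-3).
\]
By Proposition~\ref{prop:tail} and~\eqref{eq:grid}, this has probability at most
$Ce^{-y_k}/(y_k\ln n_{k+1})\le Ce^{-y_k}/k$. The claim follows
from~\eqref{eq:series} and the first Borel--Cantelli lemma. In particular,
\begin{equation}
\label{eq:rough}
M_n^2<2n\ln_3n\quad\text{eventually, almost surely.}
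\end{equation}

\medskip\noindent
\textbf{Infinitely often $M_n^2\ge n\psi(n)$, with positive probability.}
Assume for now that
\begin{equation}
\label{eq:regular}
\psi\text{ is non-decreasing},\quad\Sigma(\psi)=\infty,\quad
\ln_3n\le\psi(n)\le3\ln_3n\ \text{ for large }n.
\end{equation}
Let $A_k:=\{M_{n_k}>\sqrt{n_ky_k}\}$ and $p_k:=\PP_x[A_k]$.
By~\eqref{eq:grid} and Proposition~\ref{prop:tail}, for large $k$,
\begin{equation}
\label{eq:pk}
\frac{\ell_k}2\le y_k\le4\ell_k,\qquad
\frac c{\ln^3k}\le e^{-y_k}\le\frac C{\ln k},\qquad
p_k\asymp\frac{e^{-y_k}}{y_k\ln n_k}\asymp\frac{e^{-y_k}}k.
\end{equation}
Thus $\sum p_k=\infty$, by~\eqref{eq:series}. The correlations are controlled by
the following lemma, whose proof we postpone.

\begin{lemma}
\label{lema:correlations}
Under~\eqref{eq:regular}, there is $i_0=i_0(x,\psi)$ such that, for all
$J>i\ge i_0$,
\[
\sum_{j=i+1}^J\PP_x[A_i\cap A_j]\le Cp_i\Bigl(1+\sum_{j=i+1}^Jp_j\Bigr).
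\]
\end{lemma}

Write $P_J:=\sum_{i=i_0}^Jp_i$. Since $P_J\to\infty$, the Kochen--Stone
theorem~\cite{KS} and Lemma~\ref{lema:correlations} give
\begin{equation}
\label{eq:positive}
\PP_x\bigl[M_n^2\ge n\psi(n)\ \text{i.o.}\bigr]
\ge\limsup_{J\to\infty}\frac{P_J^2}{\sum_{i,j=i_0}^J\PP_x[A_i\cap A_j]}
\ge\limsup_{J\to\infty}\frac{P_J^2}{C(P_J+P_J^2)}=:c_*.
\end{equation}
The constant $c_*>0$ is the same for all $x\ne0$ and all $\psi$
satisfying~\eqref{eq:regular}.

\medskip\noindent
\textbf{From positive probability to probability one.} Let $\psi$ be any
non-decreasing function with $\Sigma(\psi)=\infty$, and put
\[
\psi_1:=\max\{\psi,\ln_3\},\qquad\psi_2:=\min\{\psi_1,2\ln_3\}.
\]
If $\Sigma(\psi_1)$ were finite, then~\eqref{eq:above} would force $\psi_1=\psi$
for large $n$, a contradiction. Hence $\Sigma(\psi_1)=\infty$, and therefore
$\Sigma(\psi_2)=\infty$.

Let $E:=\{M_n^2\ge n\psi_2(n)\text{ i.o.}\}$ and fix $m$. The function
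$\widetilde\psi(n):=\psi_2(n+m)+1$ satisfies~\eqref{eq:regular}, and
$n\widetilde\psi(n)\ge(n+m)\psi_2(n+m)$ for large $n$. By the Markov property
and~\eqref{eq:positive},
\[
\PP_x\bigl[E\bigm|\hS_0,\dots,\hS_m\bigr]
\ge\PP_{\hS_m}\bigl[M_n^2\ge n\widetilde\psi(n)\ \text{i.o.}\bigr]\ge c_*.
\]
By L\'evy's zero--one law the left-hand side tends to $\ind_E$ as $m\to\infty$,
so $\PP_x[E]=1$. By~\eqref{eq:rough}, at all large times $n$ with
$M_n^2\ge n\psi_2(n)$ we have $\psi_2(n)<2\ln_3n$, and hence
$\psi_2(n)=\psi_1(n)\ge\psi(n)$. This proves Theorem~\ref{teo:speed}, given the
lemma.

\begin{proof}[Proof of Lemma~\ref{lema:correlations}]
Let $i$ be large, $j>i$ and $\lambda_{ij}:=n_j/n_i$. By~\eqref{eq:grid},
\begin{equation}
\label{eq:lambda}
\ln\lambda_{ij}\ge\frac{j-i}{2\ell_j}\ge
\begin{cases}
(j-i)/(4\ell_i)&\text{if }j\le2i,\\
4\sqrt j&\text{if }j>2i.
\end{cases}
\end{equation}
We apply Lemma~\ref{lema:two_times} with $(s,t,y,y')=(n_i,n_j,y_i,y_j)$.

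\medskip\noindent
\textbf{Range $j-i\le\ell_i^3$.} Since
$1-1/\lambda\ge\frac12\min\{\ln\lambda,1\}$ for $\lambda\ge1$, we obtain
from~\eqref{eq:pk} and~\eqref{eq:lambda} that
$y_i(1-1/\lambda_{ij})\ge c\min\{j-i,\ell_i\}$. Hence~\eqref{eq:near} gives
\[
\PP_x[A_i\cap A_j]\le Cp_i\bigl(e^{-c(j-i)}+e^{-c\ell_i}\bigr)
+\frac{C\ell_i^2}{i^2}.
\]
The sum over this range is at most
$Cp_i(1+\ell_i^3e^{-c\ell_i})+C\ell_i^5/i^2$. This is at most $Cp_i$, because
$p_i\ge c/(i\ln^3i)$.

\medskip\noindent
\textbf{Range $j-i>\ell_i^3$.} Here $\ln\lambda_{ij}\ge\ell_i^2/4$, so that
$\lambda_{ij}\ge4\vee y_i^8$. Moreover, $y_j\ln\lambda_{ij}\ge(j-i)/4$
by~\eqref{eq:pk} and~\eqref{eq:lambda}. Hence~\eqref{eq:far} gives
\begin{equation}
\label{eq:far_grid}
\PP_x[A_i\cap A_j]\le Cp_i\,\frac{e^{-y_j}}{j-i}
+\frac{C\ell_i}{i}\,\lambda_{ij}^{-1/4}.
\end{equation}
By~\eqref{eq:lambda}, the second terms add up to at most
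\[
\frac{C\ell_i}i\Bigl(\sum_{d>\ell_i^3}e^{-d/(16\ell_i)}
+\sum_{j>2i}e^{-\sqrt j}\Bigr)
\le\frac{C\ell_i}{i}\Bigl(\ell_ie^{-\ell_i^2/16}+\frac1i\Bigr)
\le\frac{Ce^{-3\ell_i}}{i}\le Cp_i.
\]
As for the first terms, when $j>2i$ we have
$e^{-y_j}/(j-i)\le2e^{-y_j}/j\le Cp_j$. For the remaining indices, $y_j\ge y_i$
and~\eqref{eq:pk} give
\[
\sum_{j=i+1}^{2i}\frac{e^{-y_j}}{j-i}\le e^{-y_i}(1+\ln i)\le C.
\]
Thus the sum of~\eqref{eq:far_grid} over $j\le J$ in this range is at most
$Cp_i(1+\sum_{j=i+1}^Jp_j)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:BM}]
Let $\widehat W$ be the conditioned Brownian motion, and suppose first that
$|\widehat W_0|>1$. For $\rho_0>0$, the process
$V_t:=\rho_0\widehat W_{t/(2\rho_0^2)}$ is a Brownian motion with covariance
$\frac12\mathrm{Id}$ conditioned to avoid the disk of radius $\rho_0$. Theorem~4
of~\cite{CP} provides constants $\rho_0,\alpha>0$ with the following property.
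For any starting points and any $\varepsilon>0$, one can couple $V$ with the
linearly interpolated walk $\hS$ so that, with probability at least
$1-\varepsilon$,
\[
\bigl||V_t|-|\hS_t|\bigr|\le\ln^\alpha t\quad\text{for all large }t.
\]
On this event, the lower bound in~\eqref{eq:PRU} shows that $|V_t|$ is
eventually within $|\hS_{\lfloor t\rfloor}|^{1/2}$ of
$|\hS_{\lfloor t\rfloor}|$. The maps $u\mapsto u\pm\sqrt u$ increase on
$[1,\infty)$, so $M^V(t):=\inf_{s\ge t}|V_s|$ is eventually within
$M_{\lfloor t\rfloor}^{1/2}$ of $M_{\lfloor t\rfloor}$. With~\eqref{eq:rough},
we get
\[
\frac{M^V(t)^2}{t}-\frac{M_{\lfloor t\rfloor}^2}{\lfloor t\rfloor}
\longrightarrow0.
\]
Moreover, $M(t)^2/(2t)=M^V(t')^2/t'$ for $t'=2\rho_0^2t$. For non-decreasing
$\psi$, the convergence of $\Sigma(\psi)$ is not affected by adding a constant
to $\psi$, nor by an increasing affine change of its argument. So the claim
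follows from Theorem~\ref{teo:speed} on letting $\varepsilon\to0$. If
$|\widehat W_0|=1$, we use the strong Markov property when the modulus first
reaches $2$, together with the same invariance.
\end{proof}

\section{Encounters of several walks}
\label{sec:encounters}

Let $\tau^i$ be the hitting time of the origin by $S^i$, and let
\[
Z_n:=\EE\Bigl[\,\prod_{i=1}^k\frac{a(S^i_n)}{a(x_i)}\ind_{\{\tau^i>n\}}
\Bigm|D_0,\dots,D_n\Bigr].
\]
By~\eqref{eq:doob}, $Z_n$ is the density of the law of
$(\widehat D_0,\dots,\widehat D_n)$ with respect to that of $(D_0,\dots,D_n)$.
In particular, it is a martingale with $Z_0=1$. Fix an integer $p\ge2$ and put
$F(n):=\EE[Z_n^p]$. Then $F$ is non-decreasing and $F(0)=1$.

To compute $F(n)$, take $p$ replicas of $(S^1,\dots,S^k)$ that share the same
process $D$ and are conditionally independent given $D$. Explicitly, at each
time and independently of the past, we sample an increment of $D$, and then $p$
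independent $k$-tuples of steps from their conditional law given that increment.
This produces $N:=kp$ walks $X^1,\dots,X^N$, started at sites $z_1,\dots,z_N$
with $|z_j|\ge\rho$. Each of them is a SRW, and the vector $(X^1,\dots,X^N)$ has
i.i.d.\ increments. Let $H_n$ be the event that none of them visits the origin
up to time $n$. Then
\begin{equation}
\label{eq:replicas}
F(n)=\EE\Bigl[\,\prod_{j=1}^N\frac{a(X^j_n)}{a(z_j)};\ H_n\Bigr].
\end{equation}
The walks are dependent, but any two of them satisfy the same bound as
independent walks.

\begin{lemma}
\label{lema:pair}
For $j\neq j'$, $n\ge0$ and $w,w'\in\ZZ^2$,
\[
\EE\Bigl[\frac1{1+|w+X^j_n|}\cdot\frac1{1+|w'+X^{j'}_n|}\Bigr]\le\frac C{n+1}.
\]
\end{lemma}

\begin{proof}
Two walks in the same replica are independent, and then~\eqref{eq:local}
suffices. Suppose that they belong to different replicas. Let $T$ be the number
of times $1\le m\le n$ with $D_m=D_{m-1}$, which is binomial with parameters $n$
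and $4^{1-k}$. At such a time the $k$ walks of a replica all take the same step,
and given $D$ this step is uniform. So, given $D$, the walks $X^j$ and $X^{j'}$
are independent, and the position of each at time $n$ is the sum of a $T$-step
SRW and an independent vector. By~\eqref{eq:local}, the conditional expectation
is at most $C/(T+1)$. Finally, $\EE[1/(T+1)]\le4^{k-1}/(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:ac}]
By~\eqref{eq:a} we have $a(z)\asymp\ln(1+|z|)$, and
$|a(z')-a(z)|\le C/(1+|z|)$ for neighbors $z,z'$. Define
\[
L_j(n):=\ln(2+|z_j|+n),\qquad\Lambda(n):=\prod_{j=1}^N\frac{L_j(n)}{a(z_j)}.
\]
Fix $n\ge0$ and let $m:=\lfloor n/2\rfloor$. We have
\begin{equation}
\label{eq:Lambda}
a(X^j_n)\le CL_j(n),\qquad\Lambda(n)\le C\Lambda(m),\qquad
\Lambda(m)\le C\ln^N(m+2).
\end{equation}

\medskip\noindent
\textbf{Step 1.} We show that
\begin{equation}
\label{eq:increment}
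F(n+1)-F(n)\le\frac{C\Lambda(m)\,\PP[H_m]}{(n+\rho)\ln^2(n+\rho+2)}.
\end{equation}
Put $\Delta_j:=a(X^j_{n+1})-a(X^j_n)$. Since $a(0)=0$,
formula~\eqref{eq:replicas} gives
\[
F(n+1)=\EE\Bigl[\,\prod_{j=1}^N\frac{a(X^j_n)+\Delta_j}{a(z_j)};\ H_n\Bigr].
\]
Expand the product. The term without any $\Delta_j$ gives $F(n)$. The terms with
exactly one $\Delta_j$ have mean zero, because $a$ is harmonic away from the
origin. In each remaining term, choose two factors $\Delta_j,\Delta_{j'}$ and
apply the gradient bound to them. Bound every other factor, whether it is
$a(X^l_n)$ or $\Delta_l$, by $CL_l(n)$. Since $L_j(n)\ge\ln(n+\rho+2)$ for all
$j$, we obtain
\[
F(n+1)-F(n)\le\frac{C\Lambda(n)}{\ln^2(n+\rho+2)}\,
\max_{j\ne j'}\EE\Bigl[\frac1{(1+|X^j_n|)(1+|X^{j'}_n|)};\ H_m\Bigr],
\]
where we also used $H_n\subseteq H_m$. The last expectation is at most
$C\,\PP[H_m]/(n+\rho)$. For $n>\rho/2$ this follows from the Markov property at
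time $m$ and Lemma~\ref{lema:pair}. For $n\le\rho/2$ it holds because all walks
are still at distance at least $\rho/2$ from the origin. In view
of~\eqref{eq:Lambda}, this proves~\eqref{eq:increment}.

\medskip\noindent
\textbf{Step 2.} We show that
\begin{equation}
\label{eq:Hm}
\Lambda(m)\,\PP[H_m]\le CF(m).
\end{equation}
Let $U$ be the event that $|X^j_m|\ge(2+|z_j|+m)^{1/4}$ for all $j$. On $U$ we
have $a(X^j_m)\ge cL_j(m)$, so~\eqref{eq:replicas} gives
$\Lambda(m)\PP[H_m\cap U]\le CF(m)$.

If $|z_j|\ge2m+4$, then $|X^j_m|\ge|z_j|/2\ge(2|z_j|)^{1/4}$, and the $j$-th
condition in $U$ always holds. Otherwise it can only fail when
$|X^j_m|\le(3m+6)^{1/4}$, which has probability at most $C/\sqrt{m+1}$
by~\eqref{eq:local}. Hence, by~\eqref{eq:Lambda},
\[
\Lambda(m)\,\PP[U^c]\le\frac{C\ln^N(m+2)}{\sqrt{m+1}}\le C\le CF(m),
\]
and~\eqref{eq:Hm} follows.

\medskip\noindent
\textbf{Step 3.} Combining~\eqref{eq:increment}, \eqref{eq:Hm} and
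$F(m)\le F(n)$, we arrive at
\[
F(n+1)\le F(n)\Bigl(1+\frac C{(n+\rho)\ln^2(n+\rho+2)}\Bigr).
\]
Since $\rho\ge1$, iteration gives
\[
\sup_nF(n)\le\exp\Bigl[\frac C{\ln(1+\rho)}\Bigr]\le1+\frac{C'}{\ln(1+\rho)}.
\]
Thus $Z_n$ converges in $L^p(Q)$ to a limit $Z$ that satisfies~\eqref{eq:Lp}.
The measures $\widehat Q$ and $Z\,dQ$ agree on cylinder events, so they are
equal. The bound on the total variation distance follows from
$\int|Z-1|\,dQ\le(\int Z^2\,dQ-1)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:encounters}]
The numbers of encounters are functions of the relative positions, so
Theorem~\ref{teo:ac} applies to them.

\medskip\noindent
\textbf{Iterated logarithm.} Erd\H{o}s and Taylor~\cite{ET} proved that the
number $R_n$ of returns of planar SRW to the origin up to time $n$ satisfies
$\limsup R_n/(\ln n\,\ln_3n)=1/\pi$ almost surely. By recurrence, the same holds
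for the number of visits to the origin from any starting point. The process
$(S^j_m-S^i_m)_{m\ge0}$ has the law of $(S_{2m})_{m\ge0}$ started at the even
site $x_j-x_i$, and from such a site $S$ can visit the origin only at even
times. So the claim holds $Q$-almost surely, and hence $\widehat Q$-almost
surely.

\medskip\noindent
\textbf{Limit law.} Let $Y_n$ be the vector of the numbers of pairwise
encounters of $S^1,\dots,S^k$ up to time $n$, multiplied by $\pi/\ln n$. Let $Y$
be a vector of independent exponential variables of mean one, and let $\varphi$
be bounded and Lipschitz. When all the walks start at the origin, Lygkonis and
Zygouras~\cite[Theorem~1.1]{LZ} proved that $Y_n\to Y$ in law.

We first extend this to other starting points. Permuting the first $m$
increments of $(S^1,\dots,S^k)$ changes each number of encounters by at most
$m$. Hence every weak $L^2$ limit point of the bounded sequence $\varphi(Y_n)$
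is invariant under finite permutations of the increments. By the Hewitt--Savage
law it is constant, and so it equals $\EE\varphi(Y)$. It follows that
$\EE[\varphi(Y_n)\mid D_m=d]\to\EE\varphi(Y)$ whenever $\PP[D_m=d]>0$. Every
vector $d$ of even sites has this property for some $m$. By the Markov property,
$\EE\varphi(Y_n)\to\EE\varphi(Y)$ for any starting points of the same parity.

Now start the walks at $x_1,\dots,x_k$. The Markov property at a fixed time $m$
gives $\EE[Z_m\varphi(Y_n)]\to\EE\varphi(Y)$. Since $Z_m\to Z$ in $L^1$, we
conclude that $\EE[Z\varphi(Y_n)]\to\EE\varphi(Y)$. This is the stated
convergence under $\widehat Q$.
\end{proof}

\end{document}
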